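\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Var}{\mathit{Var}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\mem}{\mathrel{\dot\in}}
\newcommand{\eq}{\doteq}
\newcommand{\ev}[1]{\overline{#1}}
\newcommand{\df}[1]{\lceil #1\rceil}
\begin{document}

\title{Matching Logic: Completeness Without Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, direct proof of Ro\c{s}u's theorem that the proof
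system of matching logic with definedness is sound and complete. The original
argument translates patterns to predicate logic with equality, applies
G\"odel's completeness theorem, translates the derivation back, and proves
that the round trip preserves provability. Here a countermodel is read off a
single truth assignment. Each of its elements is the set of patterns that some
variable matches, and the five membership axioms are the five cases of the
induction that verifies it. The only result assumed is propositional
compactness. Sorts, symbols and axioms may be of any cardinality, and
definedness symbols into one sort turn out to be enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A pattern describes a set, namely the set of values that match it. Matching
logic \cite{Ros17} builds patterns from variables, symbols, Boolean
connectives and quantifiers, and uses them to specify the configurations of
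programs. A programming language is then given by a set $F$ of patterns, and
one wants every consequence of $F$ to have a formal proof. The main theorem of
\cite{Ros17}, Theorem~11.2 there, guarantees this. For specifications with
definedness symbols,
\[
F\models\varphi \quad\text{iff}\quad F\vdash\varphi .
\]

The proof in \cite{Ros17} makes a detour through predicate logic with
equality. It translates patterns to formulae, and shows that the translation
preserves and reflects entailment. It applies the completeness theorem of
many-sorted predicate logic. It defines a second translation, from formulae to
patterns, and shows that this one preserves derivations. Finally, it shows
inside the proof system that a pattern is interderivable with its double
translation.

The detour can be avoided. Write $x\mem\varphi$ for the pattern saying that
$x$ matches $\varphi$. The proof system has one axiom about $x\mem\varphi$ for
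each of the five ways of forming $\varphi$, for example
\[
(x\mem\neg\varphi)\eq\neg(x\mem\varphi)
\qquad\text{and}\qquad
(x\mem\exists y.\varphi)\eq\exists y.(x\mem\varphi).
\]
Once the patterns of one sort have been assigned truth values, with witnesses
for the quantifiers, these axioms \emph{are} the definition of matching. So we
let a variable $x$ denote the set
\[
\{\varphi \mid x\mem\varphi \text{ is true}\}
\]
and check by one induction that this set matches exactly its own members.
There are no translations, and no derivations of one calculus are simulated in
another. There is no quotient either, so nothing has to be proved a congruence
or independent of representatives. The tools are classical: the witnesses are
Henkin's \cite{Hen49}, and the elements are those of the named models of
hybrid logic \cite[Section~7.3]{BRV01}.

Section~\ref{sec:basic} recalls the logic. Section~\ref{sec:deduction} states
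the proof system and proves the theorem; the completeness argument consists of
Propositions~\ref{prop:witness} and~\ref{prop:model} and the few lines that
combine them. Section~\ref{sec:duality} shows that a convention on quantifiers
which is tacit in \cite{Ros17}, and explicit here, is necessary.
Section~\ref{sec:related} compares the proof with earlier ones, and
Section~\ref{sec:conclusion} concludes.

\section{Matching Logic: Basic Notions}
\label{sec:basic}

The notions in this section are those of \cite{Ros17}. Fix a many-sorted
signature $(S,\Sigma)$ and pairwise disjoint infinite sets $\Var_s$ of
variables, one for each $s\in S$. Nothing is assumed countable.

\subsection{Patterns}

\begin{defi}
The \textbf{patterns} of sort $s$ are generated by
\[
\varphi_s ::= x \;\mid\; \sigma(\varphi_{s_1},\dots,\varphi_{s_n})
\;\mid\; \neg\varphi_s \;\mid\; \varphi_s\wedge\varphi_s
\;\mid\; \exists y.\varphi_s ,
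\]
where $x\in\Var_s$, $\sigma\in\Sigma_{s_1\dots s_n,s}$ with $n\ge0$, and $y$
is a variable of any sort.
\end{defi}

The connectives $\vee$, $\ra$, $\lra$ are the usual abbreviations, and
$\forall y.\varphi$ stands for $\neg\exists y.\neg\varphi$. Patterns that
differ only in the names of bound variables are identified. We write
$\FV(\varphi)$ for the set of free variables and $\varphi[\psi/x]$ for
capture-avoiding substitution. All substitutions and valuations respect sorts.

\subsection{Semantics}

\begin{defi}
\label{dfn:semantics}
A \textbf{model} $M$ has a non-empty set $M_s$ for each sort $s$, and a map
$\sigma_M:M_{s_1}\times\dots\times M_{s_n}\ra\mathcal P(M_s)$ for each
$\sigma\in\Sigma_{s_1\dots s_n,s}$. A \textbf{valuation} $\rho:\Var\ra M$
gives each pattern of sort $s$ a value, which is a subset of $M_s$:
\begin{align*}
\ev\rho(x)&=\{\rho(x)\}, &
\ev\rho(\neg\varphi)&=M_s\setminus\ev\rho(\varphi),\\
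\ev\rho(\varphi_1\wedge\varphi_2)&=\ev\rho(\varphi_1)\cap\ev\rho(\varphi_2), &
\ev\rho(\exists y.\varphi)&=\textstyle\bigcup_{b}\ev{\rho[b/y]}(\varphi),
\end{align*}
\[
\ev\rho(\sigma(\varphi_1,\dots,\varphi_n))=
\textstyle\bigcup\{\sigma_M(a_1,\dots,a_n)\mid
a_i\in\ev\rho(\varphi_i)\text{ for all }i\}.
\]
Here $b$ ranges over the carrier of the sort of $y$. The value $M_s$ is called
\textbf{total}. We write $M\models\varphi$ when $\ev\rho(\varphi)$ is total
for every $\rho$, and $F\models\varphi$ when every model of all the patterns
in $F$ is a model of $\varphi$.
\end{defi}

These clauses still make sense when $\rho$ assigns a subset $A$ to a variable,
if we take $A$ as the value of that variable. Assigning $\{a\}$ then has the
same effect as assigning $a$. We allow this only in order to state the
following routine fact.

\begin{prop}
\label{prop:subst}
The value $\ev\rho(\varphi)$ depends only on the restriction of $\rho$ to
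$\FV(\varphi)$. Moreover,
$\ev\rho(\varphi[\psi/x])=\ev{\rho[A/x]}(\varphi)$, where $A=\ev\rho(\psi)$.
\end{prop}
\begin{proof}
Both parts are inductions on $\varphi$, for all $\rho$ at once. They are
immediate for variables, and they pass through symbols and connectives because
the value of a compound is determined by the values of its arguments. At a
binder $\exists y$, the first part holds because $\rho(y)$ is overwritten. For
the second, rename $y$ so that $y\neq x$ and $y\notin\FV(\psi)$. Updating
$\rho$ at $y$ then leaves $A$ unchanged and commutes with updating it at $x$.
\end{proof}

\subsection{Definedness, Equality and Membership}

From now on $F$ is an arbitrary set of patterns, not necessarily closed,
subject to the standing assumption of \cite{Ros17}:

\begin{asm}
\label{asm:def}
For all $s,s'\in S$ there is a \textbf{definedness symbol}
$\df{\_}_s^{s'}\in\Sigma_{s,s'}$, and $F$ contains $\df{x}_s^{s'}$ for a
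variable $x$ of sort $s$.
\end{asm}

\begin{nota}
For $x$, $\varphi$, $\varphi'$ of sort $s$, and any \textbf{result sort} $s'$,
we put
\[
\varphi\eq\varphi' \;\equiv\; \neg\df{\neg(\varphi\lra\varphi')}_s^{s'},
\qquad\qquad
x\mem\varphi \;\equiv\; \df{x\wedge\varphi}_s^{s'} .
\]
The dots distinguish these patterns from ordinary equality and membership.
\end{nota}

\begin{prop}
\label{prop:two}
In a model of $F$, the values of $\varphi\eq\varphi'$ and of $x\mem\varphi$
are total or empty. The first is total iff
$\ev\rho(\varphi)=\ev\rho(\varphi')$, and the second is total iff
$\rho(x)\in\ev\rho(\varphi)$.
\end{prop}
\begin{proof}
By Assumption~\ref{asm:def}, a definedness symbol sends every element to the
total set. So $\df\psi$ is total if $\ev\rho(\psi)\neq\emptyset$, and empty
otherwise. Apply this to $\neg(\varphi\lra\varphi')$, whose value is a
symmetric difference, and to $x\wedge\varphi$.
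\end{proof}

\section{Matching Logic: Sound and Complete Deduction}
\label{sec:deduction}

Figure~\ref{fig:system} shows the proof system of \cite{Ros17}, with its
original numbering. We write $F\vdash\varphi$, or just $\vdash\varphi$, when
$\varphi$ has a finite derivation in which the patterns in $F$ serve as
additional axioms. All rules, including rule~4, apply to these axioms too.

The figure spells out two conventions that \cite{Ros17} leaves implicit. One
is the freshness of the quantified variables in 5, 5$'$, 8 and~13. The other
is the duality~(D) of the quantifiers. It is used there when the first group
is taken to be a complete calculus for predicate logic, and again when axiom~5
is restated for~$\exists$. Without it the theorem is false
(Section~\ref{sec:duality}).

\begin{figure}[t]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}rl@{}}
\multicolumn{2}{@{}l}{\underline{First-order group}, with the quantifiers
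dual: \ (D) \ $\vdash(\exists x.\varphi)\lra\neg\forall x.\neg\varphi$}\\
1. & $\vdash\varphi$, if $\varphi$ is an instance of a propositional tautology\\
2. & from $\vdash\varphi_1$ and $\vdash\varphi_1\ra\varphi_2$ infer
     $\vdash\varphi_2$\\
3. & $\vdash(\forall x.(\varphi_1\ra\varphi_2))\ra
     (\varphi_1\ra\forall x.\varphi_2)$, if $x\notin\FV(\varphi_1)$\\
4. & from $\vdash\varphi$ infer $\vdash\forall x.\varphi$\\
5. & $\vdash(\forall x.\varphi)\wedge(\exists y.\,\varphi'\eq y)
     \ra\varphi[\varphi'/x]$, if $y\notin\FV(\varphi')$\\
5$'$. & $\vdash\exists y.\,x\eq y$, if $y\neq x$\\
6. & $\vdash\varphi\eq\varphi$\\
7. & $\vdash(\varphi_1\eq\varphi_2)\wedge\varphi[\varphi_1/x]
     \ra\varphi[\varphi_2/x]$\\[1ex]
\multicolumn{2}{@{}l}{\underline{Membership group}}\\
8. & from $\vdash\varphi$ infer $\vdash\forall x.\,x\mem\varphi$, and
     conversely, if $x\notin\FV(\varphi)$\\
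9. & $\vdash(x\mem y)\eq(x\eq y)$\\
10. & $\vdash(x\mem\neg\varphi)\eq\neg(x\mem\varphi)$\\
11. & $\vdash(x\mem(\varphi_1\wedge\varphi_2))\eq
      ((x\mem\varphi_1)\wedge(x\mem\varphi_2))$\\
12. & $\vdash(x\mem\exists y.\varphi)\eq\exists y.(x\mem\varphi)$,
      if $y\neq x$\\
13. & $\vdash(x\mem\sigma(\varphi_1,\dots,\varphi_i,\dots,\varphi_n))\eq
      \exists y.((y\mem\varphi_i)\wedge
      (x\mem\sigma(\varphi_1,\dots,y,\dots,\varphi_n)))$,\\
    & \quad if $y\neq x$ and $y$ is free in none of
      $\varphi_1,\dots,\varphi_n$
\end{tabular}
\caption{The proof system. Each line stands for all its well-sorted
instances.}
\label{fig:system}
\end{figure}

\subsection{Soundness}

\begin{prop}
\label{prop:sound}
If $F\vdash\varphi$ then $F\models\varphi$.
\end{prop}
\begin{proof}
Work in a model of $F$, using Propositions~\ref{prop:subst}
and~\ref{prop:two}. An implication is total exactly when the value of its
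premise is included in that of its conclusion. Lines 1 and~2 are sound because
the connectives act as Boolean operations on sets. Lines 3, 4 and~(D) are
sound because $\exists$ is a union and $\forall$ is the corresponding
intersection. Lines 5$'$ and~6 are immediate.

In 5, if the second conjunct is non-empty then $\ev\rho(\varphi')=\{a\}$ for
some $a$, and
$\ev\rho(\forall x.\varphi)\subseteq\ev{\rho[a/x]}(\varphi)
=\ev\rho(\varphi[\varphi'/x])$.
In 7, if the equality is non-empty then
$\ev\rho(\varphi_1)=\ev\rho(\varphi_2)$, so the two substitution instances
have the same value. In 8, the value of $\forall x.\,x\mem\varphi$ is total
iff that of $\varphi$ is. In each of 9--13 both sides are total or empty, and
the clause of Definition~\ref{dfn:semantics} for the construct concerned says
that one is total iff the other is.
\end{proof}

\subsection{Witnesses}

Fix any sort $o$, and call the patterns of sort $o$ \textbf{statements}. In
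the rest of this section every $\eq$ and $\mem$ has result sort $o$. Thus
$x\mem\varphi$ is a statement, whatever the sort of $\varphi$. We need just
two derived rules, the usual ones for $\exists$.

\begin{prop}
\label{prop:exists}
Let $\psi$ and $\chi$ be statements, and $y,z$ variables of the same sort.
\begin{enumerate}
\item $\vdash\psi[z/y]\ra\exists y.\psi$.
\item If $\vdash\psi\ra\chi$ and $y\notin\FV(\chi)$, then
$\vdash(\exists y.\psi)\ra\chi$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), axioms 5 and 5$'$ give $\vdash(\forall y.\neg\psi)\ra\neg\psi[z/y]$.
For (2), applying 4 and~3 to $\neg\chi\ra\neg\psi$ gives
$\vdash\neg\chi\ra\forall y.\neg\psi$. In both cases take the contrapositive
and use~(D).
\end{proof}

\begin{defi}
A \textbf{Henkin assignment} declares each statement \textbf{true} or
\textbf{false} in such a way that:
\begin{itemize}
\item[(A1)] $\neg$ and $\wedge$ obey their truth tables;
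\item[(A2)] every statement derivable from $F$ is true;
\item[(A3)] $\exists y.\psi$ is true iff $\psi[z/y]$ is true for some
variable $z$.
\end{itemize}
\end{defi}

To find one we add new variables, which is harmless. Satisfaction of the old
patterns is unchanged, by Proposition~\ref{prop:subst}. So is their
derivability: a derivation contains finitely many variables, and the new ones
can be renamed injectively to old variables that it does not use. We also use
\emph{propositional compactness}: a set of propositional formulae, over any
set of atoms, is satisfiable if each of its finite subsets is.

\begin{prop}
\label{prop:witness}
If $\theta$ is a statement and $F\nvdash\theta$, then, after adding variables,
there is a Henkin assignment under which $\theta$ is false.
\end{prop}
\begin{proof}
Add variables in stages $1,2,\dots$, the old ones having stage $0$. At each
stage, every statement $e=\exists y.\psi$ over the variables of earlier stages
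receives a new variable $w_e$ of the sort of $y$, unless it already has one.
In the end every existential statement $e$ has its own $w_e$, of a later stage
than all the free variables of $e$. Let $H_e$ be $e\ra\psi[w_e/y]$.

We claim that $\vdash(\bigwedge_{e\in E}H_e)\ra\theta$ holds for no finite
set $E$, where for $E=\emptyset$ this pattern is read as $\theta$. Otherwise
take a minimal such $E$, which is non-empty because $F\nvdash\theta$. Pick
$e=\exists y.\psi$ in $E$ with $w=w_e$ of the latest stage, and let $\chi$ be
$(\bigwedge_{e'\in E\setminus\{e\}}H_{e'})\ra\theta$. Then $w$ is free in
neither $e$ nor $\chi$. From $\vdash H_e\ra\chi$ we obtain, propositionally,
\[
\vdash\neg e\ra\chi \qquad\text{and}\qquad \vdash\psi[w/y]\ra\chi .
\]
Since $e$ is $\exists w.\psi[w/y]$, Proposition~\ref{prop:exists}(2) turns the
latter into $\vdash e\ra\chi$. Hence $\vdash\chi$, contrary to the minimality
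of $E$.

Now regard as atoms the statements that are neither negations nor
conjunctions. Consider the set consisting of $\neg\theta$, all the $H_e$, and
all derivable statements. If a finite subset were unsatisfiable, then 1 and~2
would give a derivation excluded by the claim. So, by compactness, some truth
assignment satisfies the whole set. It makes $\theta$ false and satisfies (A1)
and (A2). The two directions of (A3) are $H_e$ and
Proposition~\ref{prop:exists}(1).
\end{proof}

\subsection{The Model}

\begin{defi}
\label{dfn:model}
Given a Henkin assignment, define, for $x\in\Var_s$ and
$\sigma\in\Sigma_{s_1\dots s_n,s}$,
\begin{align*}
\rho(x)&=\{\varphi\text{ of sort }s\mid x\mem\varphi\text{ is true}\},\\
M_s&=\{\rho(x)\mid x\in\Var_s\},\\
\sigma_M(a_1,\dots,a_n)&=\{a\in M_s\mid \sigma(y_1,\dots,y_n)\in a
\text{ for some variables $y_i$ with }\rho(y_i)=a_i\}.
\end{align*}
\end{defi}

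The carriers are non-empty, so $M$ is a model, and $\rho$ is a valuation
\emph{onto} $M$.

\begin{prop}
\label{prop:model}
For every variable $x$ and pattern $\varphi$ of the same sort,
\[
\rho(x)\in\ev\rho(\varphi)\quad\text{iff}\quad x\mem\varphi\text{ is true.}
\]
\end{prop}
\begin{proof}
Axiom~7, applied to a statement $\psi$ and to $\neg\psi$, shows that
\begin{equation}
\text{if $\varphi_1\eq\varphi_2$ is true, then $\psi[\varphi_1/z]$ and
$\psi[\varphi_2/z]$ have the same truth value.}\tag{$*$}
\end{equation}
In particular, taking for $\psi$ a variable $z$ of sort $o$, the two sides of
each of axioms 9--13 have the same truth value. We proceed by induction on the
size of $\varphi$, for all $x$ at once.

\smallskip
\emph{Variable $y$.} We must show that $\rho(x)=\rho(y)$ iff $x\mem y$ is
true. If $x\mem y$ is true, then so is $x\eq y$, by~9. Applying $(*)$ to the
statements $z\mem\chi$ with $z\notin\FV(\chi)$ gives $\rho(x)=\rho(y)$.
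Conversely, $y\mem y$ is true by 6 and~9, so the pattern $y$ belongs to
$\rho(y)$. If $\rho(x)=\rho(y)$ then it belongs to $\rho(x)$, that is,
$x\mem y$ is true.

\smallskip
\emph{Negation and conjunction.} Use 10 and~11, (A1), and the induction
hypothesis.

\smallskip
\emph{Quantifier $\exists y.\psi$.} Rename $y$ so that $y\neq x$, and note
that each $\psi[z/y]$ has the size of $\psi$. Then
\[
\begin{array}{rll}
 & \rho(x)\in\ev\rho(\exists y.\psi)\\
\text{iff} & \rho(x)\in\ev\rho(\psi[z/y])\text{ for some }z
  & \text{($\rho$ is onto; Proposition~\ref{prop:subst})}\\
\text{iff} & x\mem\psi[z/y]\text{ is true for some }z
  & \text{(induction hypothesis)}\\
\text{iff} & x\mem\exists y.\psi\text{ is true}
  & \text{((A3) and 12).}
\end{array}
\]

\emph{Symbol $\sigma(\varphi_1,\dots,\varphi_n)$.} By the definitions of
$\ev\rho$ and $\sigma_M$, we have
$\rho(x)\in\ev\rho(\sigma(\varphi_1,\dots,\varphi_n))$ iff there are variables
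$y_1,\dots,y_n$ such that $\rho(y_i)\in\ev\rho(\varphi_i)$ for all $i$ and
$x\mem\sigma(y_1,\dots,y_n)$ is true. By the induction hypothesis, this says
that for some $y_1,\dots,y_n$ the statements
\[
y_1\mem\varphi_1,\quad\dots,\quad y_n\mem\varphi_n,\quad
x\mem\sigma(y_1,\dots,y_n)
\]
are all true. By 13, (A3) and (A1), used once for each argument, this holds
iff $x\mem\sigma(\varphi_1,\dots,\varphi_n)$ is true.
\end{proof}

\subsection{Completeness}

\begin{thm}[{Ro\c{s}u \cite{Ros17}}]
\label{thm:main}
Under Assumption~\ref{asm:def}, $F\models\varphi$ iff $F\vdash\varphi$.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other, let $\psi^\top$
denote the statement $\forall x.\,x\mem\psi$, where $x\notin\FV(\psi)$. By
rule~8, $F\vdash\psi$ iff $F\vdash\psi^\top$. Suppose that $F\nvdash\varphi$.
Proposition~\ref{prop:witness} gives a Henkin assignment under which
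$\varphi^\top$ is false; let $M$ and $\rho$ be as in
Definition~\ref{dfn:model}. For every pattern $\psi$, by (A1), (A3) and
Proposition~\ref{prop:model},
\[
\psi^\top\text{ is true}
\quad\text{iff}\quad z\mem\psi\text{ is true for all }z
\quad\text{iff}\quad \ev\rho(\psi)\text{ is total.}
\]
Hence $M\not\models\varphi$. On the other hand, let $\psi$ be the universal
closure of some $\gamma\in F$. Then $F\vdash\psi$ by rule~4, so $\psi^\top$ is
true and $\ev\rho(\psi)$ is total. This value is the intersection of the
values of $\gamma$ under all valuations, so $M\models\gamma$. Thus $M$ is a
model of $F$, and $F\not\models\varphi$.
\end{proof}

Assumption~\ref{asm:def} asks for a definedness symbol for every pair of
sorts. The proof needs fewer.

\begin{cor}
\label{cor:one}
Suppose that, for one sort $o$, Assumption~\ref{asm:def} holds for the pairs
$(s,o)$ with $s\in S$. Then Theorem~\ref{thm:main} holds for the system
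restricted to the instances that can be written with these definedness
symbols.
\end{cor}
\begin{proof}
The soundness proof applies to each such instance. The completeness proof uses
$\eq$ and $\mem$ only with result sort $o$.
\end{proof}

\section{Matching Logic: Duality of the Quantifiers}
\label{sec:duality}

This section is not part of the proof. It justifies our reading of the proof
system. Axioms 3--5 are written for $\forall$, whereas the primitive binder is
$\exists$, and unfolding $\forall$ only produces quantifiers of the form
$\exists x.\neg\varphi$. Something must therefore relate $\exists x.\varphi$
to $\exists x.\neg\neg\varphi$, which is what (D) does. Modal logic needs its
Dual axiom for the same reason when $\Diamond$ is primitive
\cite[Section~1.6]{BRV01}. The remaining axioms do not make up for (D).

\begin{prop}
Let $F$ consist of the definedness axioms alone. Then
$F\models\exists y.\df y$, but lines 1--13 of Figure~\ref{fig:system} do not
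derive $\exists y.\df y$ from $F$ without \textup{(D)}.
\end{prop}
\begin{proof}
The entailment is clear. For each variable $y$, let $B_y$ be the least set of
patterns that contains the patterns $\df y$, and contains
$\df{\chi\wedge\psi}$ for every $\chi$ whenever it contains $\psi$. Take a
model of $F$, and change one clause of Definition~\ref{dfn:semantics}: let
$\exists y.\psi$ have the empty value when $\psi\in B_y$.

The change respects renaming of bound variables. Also, if $x\neq y$ and
$y\notin\FV(\varphi')$, induction on $\psi$ shows that $\psi\in B_y$ iff
$\psi[\varphi'/x]\in B_y$. So Propositions~\ref{prop:subst} and~\ref{prop:two}
remain valid. Except in axiom~12, the body of each existential quantifier
displayed in lines 1--13 is, after unfolding abbreviations, a negation or a
conjunction. It is therefore not in $B_y$, and the quantifier keeps its
meaning. In axiom~12, $\varphi\in B_y$ iff $(x\mem\varphi)\in B_y$, so either
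both sides are empty or both quantifiers keep their meaning. The proof of
Proposition~\ref{prop:sound} now shows that everything derivable without (D)
is total in the changed semantics. But $\exists y.\df y$ is empty there.
\end{proof}

\section{Additional Related Work}
\label{sec:related}

The theorem and the proof system are due to Ro\c{s}u \cite{Ros17}, and our
soundness proof is in substance his. His completeness proof also exploits the
recursive shape of axioms 9--13, namely to show that the two translations
cancel. Proposition~\ref{prop:model} can be seen as that induction carried out
on truth values instead of derivations. Done this way, it produces the model
itself, so the two translations, their correctness proofs and the appeal to
G\"odel's theorem all become unnecessary. It also spares us from deriving
equalities under quantifiers. Of the usual proof of G\"odel's theorem, only
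the witness step remains, and it is proved in full in
Proposition~\ref{prop:witness}.

That step is not new. Witnesses go back to Henkin \cite{Hen49}, and adding all
the witness axioms at once and then using propositional compactness is a
textbook arrangement; see Barwise \cite{Bar77}. The choice of elements is
borrowed from hybrid logic, where a named model has a world
$\{\varphi\mid @_i\varphi\in\Gamma\}$ for each nominal $i$, with $\Gamma$
maximal consistent \cite[Section~7.3]{BRV01}. The statement $x\mem\varphi$
plays the role of $@_x\varphi$.

The closest earlier use of hybrid methods is by Leu\c{s}tean, Moang\u{a} and
\c{S}erb\u{a}nu\c{t}\u{a} \cite{LMS19}. They prove two many-sorted hybrid
calculi complete, and identify the one that has satisfaction operators with
matching logic with definedness. That route needs a second calculus, with
nominals and modal axioms, and a comparison of the two logics. Our contribution
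is the observation that Ro\c{s}u's axioms support such a model as they stand,
using one assignment at one sort. We never have to show that the elements of
$M$ are maximal consistent sets, or that symbols satisfy modal distribution
laws.

Chen and Ro\c{s}u \cite{CR19} give a different calculus, which does not
mention definedness. They obtain its completeness for specifications with
definedness by deriving the rules of \cite{Ros17} in it, so that result rests
on Theorem~\ref{thm:main}. They prove its local completeness by a canonical
model construction that extends the one of Blackburn and Tzakova \cite{BT98}.
In \cite{CR26} they take local completeness as given and deduce global
completeness without definedness for one sort, and they show that it fails for
several sorts. Leu\c{s}tean and Trufa\c{s} \cite{LT25} simplify the axioms of
applicative matching logic with definedness, whereas we keep the axioms and
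simplify the proof.

\section{Conclusion and Future Work}
\label{sec:conclusion}

With definedness available, the completeness of matching logic follows from
one truth assignment with witnesses and one induction on patterns. An element
of the countermodel is the set of patterns it matches, and the membership
axioms say exactly that this description is correct. The argument stays inside
matching logic, so a mechanization would need no second syntax, semantics or
proof system. We leave such a mechanization for future work.

\begin{thebibliography}{9}

\bibitem{Bar77}
J.~Barwise.
An introduction to first-order logic.
In \emph{Handbook of Mathematical Logic}, pages 5--46. North-Holland, 1977.

\bibitem{BRV01}
P.~Blackburn, M.~de~Rijke, and Y.~Venema.
\emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{BT98}
P.~Blackburn and M.~Tzakova.
Hybrid completeness.
\emph{Logic Journal of the IGPL}, 6(4):625--650, 1998.

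\bibitem{CR19}
X.~Chen and G.~Ro\c{s}u.
Matching $\mu$-logic.
In \emph{Proceedings of LICS}, 2019.
Technical report at \url{http://hdl.handle.net/2142/102281}.

\bibitem{CR26}
X.~Chen and G.~Ro\c{s}u.
Completeness and incompleteness of basic matching logic.
arXiv:2608.13306, 2026.

\bibitem{Hen49}
L.~Henkin.
The completeness of the first-order functional calculus.
\emph{Journal of Symbolic Logic}, 14(3):159--166, 1949.

\bibitem{LMS19}
I.~Leu\c{s}tean, N.~Moang\u{a}, and T.~F. \c{S}erb\u{a}nu\c{t}\u{a}.
From hybrid modal logic to matching logic and back.
In \emph{Proceedings of FROM}, 2019. arXiv:1907.05029.

\bibitem{LT25}
L.~Leu\c{s}tean and D.~Trufa\c{s}.
Matching logic -- a new axiomatization.
arXiv:2506.13801, 2025.

\bibitem{Ros17}
G.~Ro\c{s}u.
Matching logic.
\emph{Logical Methods in Computer Science}, 13(4:28):1--61, 2017.
arXiv:1705.06312.

\end{thebibliography}

\end{document}
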